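\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[The $\cA$-Equation via an Energy Identity]{The $\cA$-Equation for Dirac-Type Systems\\ via an Energy Identity}
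\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gesztesy and Sakhnovich on the $\cA$-equation
\[
\frac{\p}{\p \ell}\cA(x,\ell)=\frac{\p}{\p x}\cA(x,\ell)
+\int_0^x\cA(x-t,\ell)\cA(0,\ell)^*\cA(t,\ell)\,dt \quad (x\geq 0,\ \ell\geq 0)
\]
for Dirac-type systems with rectangular $C^1$ potentials. The direct and the inverse problem are treated as one Volterra equation, with data on one or the other edge of the quadrant. A single energy identity on a triangle then yields the necessity of the positivity condition $S_T>0$, the representation of the Weyl--Titchmarsh function, and an explicit a priori bound which shows that $S_T>0$ is sufficient for global solvability. No transformation operators, triangular factorizations, high-energy asymptotics, or earlier results of inverse spectral theory are used.
\end{abstract}

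\maketitle

{\scriptsize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{Si99}, Simon showed that the potential of a half-line Schr\"odinger operator can be read off from the solution of a nonlinear integro-differential equation, the $A$-equation, whose initial value is essentially the inverse Laplace transform of the Weyl--Titchmarsh function. Remling \cite{Re03} characterized the admissible initial values by a positivity condition (see also \cite{Zh06} for local solvability). Gesztesy and Sakhnovich \cite{GS20} extended this theory to the Dirac-type system
\begin{equation}\label{Dirac}
y'=i(zJ+JV)y \ \text{ on } [0,\infty), \quad
J=\begin{bmatrix} I_{m_1}&0\\ 0&-I_{m_2}\end{bmatrix}, \quad
V=\begin{bmatrix} 0&v\\ v^*&0\end{bmatrix},
\end{equation}
where $m_1,m_2\in\bbN$ and the potential $v$ is an $m_1\times m_2$ matrix-valued function. Our purpose is to give an elementary proof of their main theorem.

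We begin with the objects that enter its statement. Let $u_\ell(\dott,z)$ be the fundamental solution of \eqref{Dirac} with $u_\ell(\ell,z)=I_m$, $m=m_1+m_2$.

\begin{definition}\label{dW}
A Weyl--Titchmarsh function of \eqref{Dirac} on $[\ell,\infty)$ is a holomorphic function $\vp_\ell\colon\bbC_+\to\bbC^{m_2\times m_1}$ such that
\begin{equation}\label{Weyl}
u_\ell(\dott,z)\begin{bmatrix}I_{m_1}\\ \vp_\ell(z)\end{bmatrix}
\in\big[L^2((\ell,\infty))\big]^{m\times m_1}\quad (z\in\bbC_+).
\end{equation}
\end{definition}

For a continuous $m_2\times m_1$ matrix-valued function $\cA_0$ and $T>0$, introduce the compact operator $\cC_T\colon[L^2((0,T))]^{m_1}\to[L^2((0,T))]^{m_2}$ and the operator $S_T$ by
\begin{equation}\label{CS}
(\cC_Tf)(x)=\int_0^x\cA_0(x-t)f(t)\,dt,\qquad S_T=I-\cC_T\cC_T^*.
\end{equation}
The integral kernel of $\cC_T\cC_T^*$ equals $\int_0^{\min(x,t)}\cA_0(x-\xi)\cA_0(t-\xi)^*\,d\xi$, so $S_T$ is the operator considered in \cite{GS20}. Since $\cC_T$ is compact,
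\begin{equation}\label{pos}
S_T>0 \ \text{ if and only if } \ \|\cC_T\|<1.
\end{equation}

The following statement is the main theorem of \cite{GS20}, together with the two propositions that precede it there. We write $\bbR^2_{+,+}=[0,\infty)\times[0,\infty)$.

\begin{theorem}\label{main}
$(i)$ Suppose that $v\in\big[C^1([0,\infty))\big]^{m_1\times m_2}$. Then, for each $\ell\geq0$, the function $\vp_\ell$ exists, is unique, and is given by an absolutely convergent integral
\begin{equation}\label{repr}
\vp_\ell(z)=2iz\int_0^\infty e^{2ixz}\Phi(x,\ell)\,dx\quad(z\in\bbC_+),
\end{equation}
where $\Phi(\dott,\ell)\in\big[C^2([0,\infty))\big]^{m_2\times m_1}$. The $\cA$-function of $v$, defined by $\cA:=\p_x\Phi$, belongs to $\big[C^1(\bbR^2_{+,+})\big]^{m_2\times m_1}$ and satisfies
\begin{gather}
\frac{\p}{\p \ell}\cA(x,\ell)=\frac{\p}{\p x}\cA(x,\ell)
+\int_0^x\cA(x-t,\ell)\cA(0,\ell)^*\cA(t,\ell)\,dt, \label{Aeq}\\
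v(\ell)=-i\cA(0,\ell)^*\quad(x\geq 0,\ \ell\geq0). \label{v}
\end{gather}
Moreover, for $\cA_0=\cA(\dott,0)$ one has $S_T>0$ for all $T>0$.

\smallskip\noindent
$(ii)$ Conversely, suppose that $\cA_0\in\big[C^1([0,\infty))\big]^{m_2\times m_1}$ and that $S_T>0$ for all $T>0$. Then \eqref{Aeq} has exactly one solution $\cA\in\big[C^1(\bbR^2_{+,+})\big]^{m_2\times m_1}$ with $\cA(\dott,0)=\cA_0$. Formula \eqref{v} defines a potential $v\in\big[C^1([0,\infty))\big]^{m_1\times m_2}$ whose $\cA$-function is $\cA$.
\end{theorem}

In \cite{GS20}, part $(i)$ is derived from the similarity transformation of \cite{Sa15}, a regularity analysis of that transformation, and the high-energy asymptotics of $\vp_\ell$. Differentiation with respect to $\ell$ is justified by a series expansion and a majorant for it. Existence in part $(ii)$ rests on the solution of the inverse problem in \cite{SSR13} (see also \cite{Sa16}) and on the factorization theory of Gohberg and Krein \cite{GK70}.

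We proceed in the opposite order: we solve \eqref{Aeq} first, and identify the solution as the $\cA$-function afterwards. The argument can be summarized as follows.

\medskip\noindent
\fbox{\begin{minipage}{0.965\textwidth}
{\bf Direct Problem:} A bound on $v$ gives a bound on $\cA$ (Lemma \ref{lBound}), hence existence of $\cA$ (Proposition \ref{pVolt}). The energy identity \eqref{energy} gives $S_T>0$ and \eqref{repr}.

\smallskip
{\bf Inverse Problem:} The energy identity gives the a priori bound
\[
|v(T)|\leq|\cA_0(T)|+\frac{1}{1-\|\cC_T\|}\int_0^T|\cA_0(x)|^2\,dx
\]
(Proposition \ref{pApriori}), and the same two results give existence of $\cA$.
\end{minipage}}
\medskip

Beyond calculus, the proof uses the contraction principle, the fact that a compact operator attains its norm, and the injectivity of the Laplace transform.

\begin{remark}\label{rCredit}
The ideas behind the proof come from time-domain inverse scattering. Equations of the type \eqref{Aeq} occur there as invariant imbedding equations for the reflection kernel \cite{CDK83}. The use of energy identities to control the downward continuation of reflection data goes back to Symes \cite{Sy83} and to Bube and Burridge \cite{BB83}; a frequency-domain counterpart appears in \cite{SWG96}. The auxiliary solution in Proposition \ref{pApriori} is a version of the time-domain form of the Gelfand--Levitan kernel (cf.\ \cite{Bu80}). The link between $A$-amplitudes and response functions was established in \cite{AMR07} for Schr\"odinger operators. For Dirac systems with $m_1=m_2=1$ it was established in \cite{Sa15a}, building on \cite{BM14}, by transforming a wave into the Weyl solution, as we do in Proposition \ref{pWeyl}. Uniqueness by integration along characteristics is the argument of \cite{Si99} and \cite{GS20}, and the exponentially weighted norms are those of Bielecki \cite{Bi56}. Our contribution is to combine these ideas into a direct proof of Theorem \ref{main}. No result of the papers just mentioned is assumed. \hfill$\diamond$
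\end{remark}

We close this section with our notation. The open upper half-plane is denoted by $\bbC_+$. The symbol $|\dott|$ stands for the Euclidean norm of a vector and for the operator norm of a matrix, and $\|\dott\|_2$ is the corresponding $L^2$-norm on $(0,T)$. Membership in $C^k$ means that the derivatives up to order $k$ are continuous up to the boundary; no growth condition at infinity is imposed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: The $\cA$-Equation as a Volterra Equation}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{notation}
For $T>0$ let $\Delta_T=\{(x,\ell)\in\bbR^2_{+,+}\,|\,x+\ell\leq T\}$. For matrix-valued functions on $\Delta_T$ we set
\[
(F*G)(x,\ell)=\int_0^xF(x-t,\ell)G(t,\ell)\,dt,\qquad
(DF)(r-s,s)=\frac{d}{ds}F(r-s,s).
\]
The product $*$ is associative, and $D=\p_\ell-\p_x$ on $C^1$ functions. Given $\cA$, we abbreviate
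\[
q(\ell)=\cA(0,\ell),\qquad \cA_0(x)=\cA(x,0),\qquad \cN(\cA)=\cA*(q^*\cA).
\]
\end{notation}

\begin{definition}\label{dSol}
A solution on $\Delta_T$ is a continuous function $\cA\colon\Delta_T\to\bbC^{m_2\times m_1}$ such that $D\cA$ exists and $D\cA=\cN(\cA)$. Solutions on $\bbR^2_{+,+}$ are defined in the same way.
\end{definition}

For $C^1$ functions this is precisely \eqref{Aeq}. We consider two problems for a given continuous function $h$ on $[0,T]$:
\[
\text{(I)}\quad \cA(x,0)=h(x),\qquad\qquad \text{(B)}\quad \cA(0,\ell)=h(\ell).
\]
Integration along the lines $x+\ell=\text{const}$ shows that each of them is equivalent to
\begin{equation}\label{Volt}
\cA=H+\cI\cN(\cA),\quad H(x,\ell)=h(x+\ell),\quad
(\cI F)(x,\ell)=\int_\tau^\ell F(x+\ell-s,s)\,ds,
\end{equation}
where $\tau=0$ for (I) and $\tau=x+\ell$ for (B).

\begin{proposition}\label{pVolt}
The following holds for each of the problems {\rm (I)} and {\rm (B)}.

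\noindent $(i)$ There is at most one solution on $\Delta_T$.

\noindent $(ii)$ Suppose there is $R>|h(0)|$ such that, for all $\rho\in(0,T]$, every solution of the problem on $\Delta_\rho$ satisfies $|\cA|<R$. Then a solution on $\Delta_T$ exists.

\noindent $(iii)$ If $h$ is $C^1$, then a solution on $\Delta_T$ is $C^1$.
\end{proposition}

\begin{proof}
We use the equivalent norms $\|F\|_{(\la)}=\max_{\Delta_T}e^{-\la(x+\ell)}|F(x,\ell)|$, $\la>0$, and write $\|F\|_\infty=\max_{\Delta_T}|F|$. The operator $\cI$ integrates over part of a line $x+\ell=r$, and $\int_0^re^{\la t}\,dt\leq e^{\la r}/\la$. Hence, for continuous $F$, $G$, $Z$,
\begin{align}
&\|\cI(F*G)\|_{(\la)},\ \|\cI(G*F)\|_{(\la)}\leq T\la^{-1}\|G\|_\infty\|F\|_{(\la)}, \label{est1}\\
&\|\cI Z\|_{(\la)}\leq c\la^{-1}\|F\|_{(\la)}\quad\text{if }\ |Z(x,\ell)|\leq c|F(0,\ell)| \text{ on } \Delta_T. \label{est2}
\end{align}

$(i)$ For continuous $\cA$ and $\widetilde\cA$ one has
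\[
\cN(\cA)-\cN(\widetilde\cA)=(\cA-\widetilde\cA)*(q^*\cA)
+\widetilde\cA*\big((q-\widetilde q\,)^*\cA\big)
+(\widetilde\cA\,\widetilde q^{\,*})*(\cA-\widetilde\cA).
\]
If both functions are bounded by some $R$, then \eqref{est1} and \eqref{est2} yield
\begin{equation}\label{Lip}
\big\|\cI\cN(\cA)-\cI\cN(\widetilde\cA)\big\|_{(\la)}\leq 3R^2T\la^{-1}\big\|\cA-\widetilde\cA\big\|_{(\la)}.
\end{equation}
Uniqueness follows by taking $\la>3R^2T$.

$(ii)$ The radial retraction $P(X)=X/\max(1,|X|/R)$ on matrices satisfies $|P(X)|\leq R$ and $|P(X)-P(Y)|\leq2|X-Y|$. By \eqref{Lip}, the map $\cA\mapsto H+\cI\cN(P(\cA))$ is a contraction on continuous functions if $\la>6R^2T$. Let $\cA$ be its fixed point, and note that $|\cA(0,0)|=|h(0)|<R$.

Suppose that $|\cA|$ takes the value $R$, and let $\rho>0$ be the least value of $x+\ell$ at which it does. Then $P(\cA)=\cA$ on $\Delta_\rho$. The values of $\cI\cN(F)$ on $\Delta_\rho$ depend only on the values of $F$ there, so $\cA$ solves the problem on $\Delta_\rho$. This contradicts the hypothesis. Thus $|\cA|<R$ on $\Delta_T$, and $\cA$ satisfies \eqref{Volt}.

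$(iii)$ Fix $K=q^*\cA$ and consider the linear operator $LX=\cI(X*K)$, so that $(I-L)\cA=H$. Let $\cX_0$ be the space of continuous $m_2\times m_1$ matrix-valued functions on $\Delta_T$ with the norm $\|X\|_{(\la)}$. Let $\cX_1$ be the Banach space of those $X\in\cX_0$ with $\p_xX\in\cX_0$, normed by $\|X\|_{(\la)}+\|\p_xX\|_{(\la)}$. If $X\in\cX_1$, then $X*K$ belongs to $\cX_1$ and vanishes at $x=0$. Consequently, for both choices of $\tau$,
\begin{equation}\label{diff}
\p_xLX=\cI\big(X(0,\dott)K+(\p_xX)*K\big),\qquad \p_\ell LX=\p_xLX+X*K.
\end{equation}
By \eqref{est1} and \eqref{est2}, the norm of $L$ is $O(1/\la)$ both in $\cX_0$ and in $\cX_1$. So $I-L$ is invertible in both spaces, and $H\in\cX_1$ implies $\cA\in\cX_1$. By \eqref{diff}, $\cA=H+L\cA$ is then $C^1$.
\end{proof}

The hypothesis in $(ii)$ only has to be checked on the edge $x=0$:

\begin{lemma}\label{lBound}
Let $\cA$ be a solution on $\Delta_\rho$, $0<\rho\leq T$, and let $|q|\leq M$ on $[0,\rho]$ for some $M>0$. Then $|\cA|<R(M,T):=2Me^{4M^2T^2}$ on $\Delta_\rho$.
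\end{lemma}

\begin{proof}
Put $\la=4M^2T$. We claim that $|\cA(x,\ell)|<2Me^{\la x}$. If not, choose a point $(x,\ell)$ at which this fails and $x$ is minimal. For $t<x$ and $(t,s)\in\Delta_\rho$ one then has $|\cN(\cA)(t,s)|\leq4M^3Te^{\la t}=M\la e^{\la t}$. Therefore
\[
|\cA(x,\ell)|=\bigg|q(x+\ell)-\int_0^x\cN(\cA)(t,x+\ell-t)\,dt\bigg|
\leq M+M(e^{\la x}-1)=Me^{\la x},
\]
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Energy Identity}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next lemma associates with a solution $\cA$ a family of solutions of a linear hyperbolic system. One may think of $\ell$ as depth and of $2x+\ell$ as time. Then $\xi\delta(x)+a$ is a wave travelling downward and $b$ is its reflection.

\begin{lemma}\label{lEnergy}
Let $\cA$ be a solution on $\Delta_T$, let $\xi\in\bbC^{m_1}$ and $f\in[C([0,T])]^{m_1}$, and let either $\sigma(x)\equiv0$ or $\sigma(x)=T-x$. Then there is a unique pair of continuous functions $a\colon\Delta_T\to\bbC^{m_1}$, $b\colon\Delta_T\to\bbC^{m_2}$ such that
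\begin{equation}\label{ab}
b=-\cA\xi-\cA*a,\qquad \p_\ell a=q^*b,\qquad a(x,\sigma(x))=f(x).
\end{equation}
This pair satisfies
\begin{equation}\label{Db}
Db=qa,\qquad b(0,\ell)=-q(\ell)\xi,
\end{equation}
and
\begin{equation}\label{energy}
\|a(\dott,0)\|_2^2-\|b(\dott,0)\|_2^2=\int_0^T|a(T-\ell,\ell)|^2\,d\ell-\|q\xi\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Relations \eqref{ab} amount to the equation
\[
a(x,\ell)=f(x)-\int_{\sigma(x)}^\ell q(s)^*(\cA\xi+\cA*a)(x,s)\,ds.
\]
In the norm $\max_{\Delta_T}e^{-\la x}|a(x,\ell)|$, the right-hand side is Lipschitz in $a$ with constant $T\|\cA\|_\infty^2/\la$. Taking $\la$ large proves existence and uniqueness.

The second relation in \eqref{Db} is clear. Differentiating
\[
(\cA*a)(r-s,s)=\int_0^{r-s}\cA(r-t-s,s)\,a(t,s)\,dt
\]
with respect to $s$ gives $D(\cA*a)=-qa+(D\cA)*a+\cA*\p_\ell a$. Since $D\cA=\cA*(q^*\cA)$,
\[
Db=qa-\cA*\big(q^*(\cA\xi+\cA*a+b)\big)=qa.
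\]
It follows that $\p_\ell|a|^2=2\Re(b^*qa)=D|b|^2$. We integrate this equality over $\Delta_T$, the left-hand side along the lines $x=\text{const}$ and the right-hand side along the lines $x+\ell=r$. The result is
\[
\int_0^T\big(|a(x,T-x)|^2-|a(x,0)|^2\big)\,dx=\int_0^T\big(|b(0,r)|^2-|b(r,0)|^2\big)\,dr,
\]
which is \eqref{energy}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Direct Problem}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we use Lemma \ref{lEnergy} with $\xi=0$ and $\sigma\equiv0$. Then $a(\dott,0)=f$ and $b(\dott,0)=-\cC_Tf$, and \eqref{energy} reads
\begin{equation}\label{energy0}
\|f\|_2^2-\|\cC_Tf\|_2^2=\int_0^T|a(T-\ell,\ell)|^2\,d\ell.
\end{equation}

\begin{proposition}\label{pPos}
If $\cA$ is a solution on $\Delta_T$, then $\|\cC_T\|<1$.
\end{proposition}

\begin{proof}
Suppose that $\|\cC_T\|\geq1$. By compactness, $\cC_T^*\cC_Tf=\|\cC_T\|^2f$ for some $f\neq0$. This $f$ lies in the range of $\cC_T^*$ and so is continuous. By \eqref{energy0}, $a$ vanishes on the line $x+\ell=T$. The uniqueness assertion of Lemma \ref{lEnergy} for $\sigma(x)=T-x$ now gives $a\equiv0$. Hence $f=0$, a contradiction.
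\end{proof}

\begin{proposition}\label{pWeyl}
Let $\cA$ be a solution on $\bbR^2_{+,+}$, and set $v=-iq^*$ and $\Phi(x)=\int_0^x\cA_0(t)\,dt$. Then
\begin{equation}\label{phi}
\vp(z)=2iz\int_0^\infty e^{2ixz}\Phi(x)\,dx\quad(z\in\bbC_+)
\end{equation}
converges absolutely and is the unique Weyl--Titchmarsh function of \eqref{Dirac} on $[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $z\in\bbC_+$, $\eta=\Im(z)$, and a unit vector $w\in\bbC^{m_1}$. We denote the independent variable in \eqref{Dirac} by $\ell$. Since $v=-iq^*$,
\[
U:=i(zJ+JV)=\begin{bmatrix}izI_{m_1}&q^*\\ q&-izI_{m_2}\end{bmatrix},
\]
and since $V=V^*$,
\begin{equation}\label{Green}
y'=Uy+g\quad\text{implies}\quad (y^*Jy)'=-2\eta|y|^2+2\Re(y^*Jg).
\end{equation}
The rest of the proof consists of three steps.

\smallskip\noindent
{\bf Step 1.} For $T>0$, let $a,b$ be the pair on $\Delta_T$ with $\xi=0$, $\sigma\equiv0$, and $f\equiv w$. Then $b(\dott,0)=-\Phi w$, and \eqref{energy0} becomes
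\begin{equation}\label{T}
\|\Phi w\|_2^2+\int_0^T|a(T-\ell,\ell)|^2\,d\ell=T.
\end{equation}
In particular, $\int_0^T|\Phi(x)w|\,dx\leq T$ for all $T$. So the integral in \eqref{phi} converges absolutely and locally uniformly in $\bbC_+$, and $\vp$ is holomorphic.

\smallskip\noindent
{\bf Step 2.} Introduce
\[
y_T(\ell)=-2iz\int_0^{T-\ell}e^{iz(2x+\ell)}\begin{bmatrix}a(x,\ell)\\ b(x,\ell)\end{bmatrix}dx\quad(0\leq\ell\leq T).
\]
We differentiate the upper block using $\p_\ell a=q^*b$. The lower block equals $-2iz\int_\ell^Te^{iz(2r-\ell)}b(r-\ell,\ell)\,dr$, and we differentiate it using $Db=qa$ and $b(0,\ell)=0$. This gives
\[
y_T'=Uy_T+g_T,\qquad g_T(\ell)=2iz\,e^{iz(2T-\ell)}\begin{bmatrix}a(T-\ell,\ell)\\ 0\end{bmatrix}.
\]
As $T\to\infty$, one infers from \eqref{T} and \eqref{phi} that
\[
\|g_T\|_2\leq2|z|e^{-\eta T}T^{1/2}\to0,\qquad
y_T(0)\to\begin{bmatrix}w\\ \vp(z)w\end{bmatrix}.
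\]
By variation of constants, $y_T$ converges pointwise to $y=u_0(\dott,z)\left[\begin{smallmatrix}w\\ \vp(z)w\end{smallmatrix}\right]$. Since $y_T(T)=0$, integration of \eqref{Green} over $(0,T)$ yields
\[
2\eta\|y_T\|_2^2\leq|y_T(0)|^2+2\|y_T\|_2\|g_T\|_2.
\]
Thus $\|y_T\|_2$ stays bounded as $T\to\infty$, and $y\in[L^2((0,\infty))]^m$ by Fatou's lemma. As $w$ was arbitrary, $\vp$ is a Weyl--Titchmarsh function.

\smallskip\noindent
{\bf Step 3.} Let $\widetilde\vp$ be another one, and put $d=(\widetilde\vp(z)-\vp(z))w$. Then the solution $\widetilde y=u_0(\dott,z)\left[\begin{smallmatrix}0\\ d\end{smallmatrix}\right]$ is square integrable on $(0,\infty)$. On the other hand, \eqref{Green} with $g=0$ shows that $|\widetilde y|^2\geq-\widetilde y^{\,*}J\widetilde y\geq|d|^2$ on $[0,\infty)$. Hence $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,$(i)$]
Consider problem (B) with $h=-iv^*$. For each $T>0$, Lemma \ref{lBound} with $M=1+\max_{[0,T]}|v|$ verifies the hypothesis of Proposition \ref{pVolt}\,$(ii)$. So there is a unique solution on $\Delta_T$, and it is $C^1$. By uniqueness these solutions fit together to a $C^1$ function $\cA$ on $\bbR^2_{+,+}$ satisfying \eqref{Aeq} and \eqref{v}.

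For each $\ell\geq0$, the function $(x,s)\mapsto\cA(x,\ell+s)$ is again a solution. Its potential is $v(\ell+\dott)$, for which the normalized fundamental solution is $u_\ell(\ell+\dott,z)$. Proposition \ref{pWeyl} therefore shows that $\vp_\ell$ exists, is unique, and satisfies \eqref{repr} with $\Phi(x,\ell)=\int_0^x\cA(t,\ell)\,dt$. Since the Laplace transform is injective, $\cA$ is the $\cA$-function of $v$. Finally, $S_T>0$ by Proposition \ref{pPos} and \eqref{pos}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Inverse Problem}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to bound $q$ in terms of $\cA_0$. This is done by the other choice of $\sigma$ in Lemma \ref{lEnergy}.

\begin{proposition}\label{pApriori}
Let $\cA$ be a solution on $\Delta_T$, and let $\|\cC_T\|\leq\kappa<1$. Then
\begin{equation}\label{apriori}
|q(T)|\leq|\cA_0(T)|+(1-\kappa)^{-1}\|\cA_0\|_2^2.
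\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lEnergy} with a unit vector $\xi$, $\sigma(x)=T-x$, and $f=0$, and put $a_0=a(\dott,0)$. Then $a$ vanishes on the line $x+\ell=T$, so \eqref{energy} gives
\[
\|a_0\|_2\leq\|b(\dott,0)\|_2=\|\cA_0\xi+\cC_Ta_0\|_2\leq\|\cA_0\|_2+\kappa\|a_0\|_2,
\]
that is, $\|a_0\|_2\leq(1-\kappa)^{-1}\|\cA_0\|_2$. On the same line one has $Db=qa=0$. Hence $b(0,T)=b(T,0)$, which means that
\[
q(T)\xi=\cA_0(T)\xi+\int_0^T\cA_0(T-t)a_0(t)\,dt.
\]
The Cauchy--Schwarz inequality now yields \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,$(ii)$]
Consider problem (I) with $h=\cA_0$, and fix $T>0$. By \eqref{pos}, $\kappa:=\|\cC_T\|<1$. Extending functions by zero, one sees that $\|\cC_r\|\leq\kappa$ for $0<r\leq T$. Set
\[
M=1+\max_{[0,T]}|\cA_0|+(1-\kappa)^{-1}\int_0^T|\cA_0(x)|^2\,dx.
\]
Let $\cA$ be any solution of the problem on $\Delta_\rho$, $0<\rho\leq T$. Proposition \ref{pApriori}, applied on each $\Delta_r$ with $r\leq\rho$, gives $|q|\leq M$ on $[0,\rho]$. By Lemma \ref{lBound}, $|\cA|<R(M,T)$. Proposition \ref{pVolt} thus provides a unique solution on $\Delta_T$, and it is $C^1$. As $T$ was arbitrary, there is exactly one solution $\cA$ on $\bbR^2_{+,+}$ with $\cA(\dott,0)=\cA_0$, and it is $C^1$.

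The potential $v=-i\cA(0,\dott)^*$ is therefore $C^1$. By part $(i)$, its $\cA$-function solves problem (B) with $h=-iv^*=\cA(0,\dott)$. So does $\cA$, and the two coincide by Proposition \ref{pVolt}\,$(i)$.
\end{proof}

\begin{remark}
$(i)$ The potential in Theorem \ref{main}\,$(ii)$ is the only one whose $\cA$-function equals $\cA_0$ at $\ell=0$, since problem (I) has at most one solution.

\noindent
$(ii)$ Differentiability of the data was used only in Proposition \ref{pVolt}\,$(iii)$. Hence Theorem \ref{main} remains true for continuous $v$, $\cA_0$, and $\cA$ (with $\Phi(\dott,\ell)$ of class $C^1$), provided \eqref{Aeq} is read as in Definition \ref{dSol}.

\noindent
$(iii)$ The solution was constructed on one triangle at a time. Thus, for fixed $T$ and $k=0,1$, the map $v\mapsto\cA_0$ is a bijection of $\big[C^k([0,T])\big]^{m_1\times m_2}$ onto the set of those $\cA_0\in\big[C^k([0,T])\big]^{m_2\times m_1}$ for which $S_T>0$. \hfill$\diamond$
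\end{remark}

\end{document}
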